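\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Relative Errors for the Incremental SVD\\ of Any Matrix in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The incremental SVD reads an $n\times d$ matrix $A$ row by row and keeps only the best rank-$\ell$ approximation of what it holds. It is Frequent Directions with the shrinking step left out. It is widely used, although its error is unbounded when an adversary orders the rows. We show that shuffling the rows is enough to give it a relative error guarantee. For \emph{every} matrix $A$, if the order is uniformly random and $\ell\ge c\,k\log^3 n/\eps^2$, then the top $k$ rows $Q_k$ of the sketch satisfy
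\[
\E\,\|A-\pi_{Q_k}(A)\|_F^2\;\le\;\E\big[\|A\|_F^2-\|Q_k\|_F^2\big]\;\le\;(1+\eps)\|A-A_k\|_F^2 .
\]
Nothing is assumed about the spectrum, the row norms or the dimension. If $A$ has coherence $\nu$, then $\ell\ge c\,\nu k\log^4 n/\eps$ suffices, which is the Frequent Directions rate up to the factor $\nu\log^4 n$.

We also show that for general matrices $k/\eps^2$ is optimal for this algorithm up to logarithmic factors, and that some dependence on $n$ is unavoidable.
\end{abstract}

\section{Introduction}

A streaming algorithm sees a large data set once and may remember only a small summary of it. When the data set is a matrix whose rows arrive one at a time, the summary most often wanted is a low-rank approximation. The basic question is how many rows the summary needs for a given accuracy.

The answer depends on who chooses the input. Worst-case analysis lets an adversary pick both the rows and their order. Statistical analysis usually draws the rows from a well-behaved distribution. The \emph{random order} model lies between the two: the matrix is arbitrary and only the order is random. It describes any data set that has been shuffled, and it contains independent samples from every distribution as a special case.

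This paper is about the simplest algorithm for the problem: append the new row to the summary, take an SVD, and drop the smallest singular direction. Ghashami and Phillips~\cite{GP14} proved relative error bounds for Liberty's Frequent Directions~\cite{Lib13}, which in addition shrinks every singular value, and they gave an ordering on which the simpler algorithm fails badly. Yet in later experiments the simpler algorithm was often the more accurate one~\cite{DGP16}. We determine, up to logarithmic factors, how many rows it needs in random order.

\subsection{Problem Statement and Related Work}

The input is an $n\times d$ matrix $A$ and a target rank $k$. Let $A_k$ be a best rank-$k$ approximation of $A$, and let
\[
T=\|A-A_k\|_F^2 .
\]
An algorithm holds a sketch $Q$ with $\ell$ rows and reports its top $k$ rows $Q_k$. We measure space by $\ell$ and assume exact arithmetic.

\paragraph{Projection and construction bounds.}
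A \emph{projection} bound states that $\|A-\pi_{Q_k}(A)\|_F^2\le(1+\eps)T$, where $\pi_{Q_k}$ projects onto the row space of $Q_k$. A \emph{construction} bound is stronger. It asks for an explicit factorization of a rank-$k$ matrix $\hat A$ with $\|A-\hat A\|_F^2\le(1+\eps)T$, and so needs extra space that grows with $n$.

\paragraph{Worst-case streams.}
Random linear sketches achieve both kinds of bound~\cite{CW09}. Frequent Directions achieves a projection bound deterministically with $\ell=\lceil k+k/\eps\rceil$~\cite{GP14}, and any algorithm needs $\Omega(dk/\eps)$ bits~\cite{Woo14}. Desai, Ghashami and Phillips~\cite{DGP16} shrink only a fraction $\alpha$ of the singular values and need $\ell=(k+k/\eps)/\alpha$. The incremental SVD is the case $\alpha=0$, where this says nothing.

\paragraph{Incremental SVD.}
The algorithm has been proposed many times, for instance in~\cite{HMM98,LL00,Bra02,RLLY08}. Its deterministic error bounds are stated in terms of the singular values it happens to discard, or of a truncation tolerance~\cite{FS18,Zha22}. Randomness in the input does not obviously help. With $\ell=k=1$ there is a two-point distribution on which the algorithm converges to the wrong direction with probability $5/9$~\cite[Section~4.5]{Cot13}. The closest earlier work is by Eftekhari, Hauser and Grammenos~\cite{EHG19}, who analyze a version that reads blocks of $b$ rows. They assume Gaussian rows, and their approximation factor is a power of $n/b$ whose exponent depends on the spectrum.

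\paragraph{Stochastic and random order streams.}
Oja's rule is a different algorithm, with a step size. It is well understood for independent rows under norm or moment conditions~\cite{BDF13,JJKNS16}. Price and Xun~\cite{PX24} analyze it in arbitrary order when the spectral gap is large. Kacham and Woodruff~\cite{KW24} approximate the top eigenvector in random order, assuming a gap and storing all heavy rows. Appendix~\ref{app:table} compares the bounds most relevant to us.

\subsection{Our Results}

\paragraph{Every matrix.}
In random order, the unmodified incremental SVD with $\ell=O(k\log^3n/\eps^2)$ rows satisfies
\[
\E\big[\|A\|_F^2-\|Q_k\|_F^2\big]\le(1+\eps)\|A-A_k\|_F^2
\]
for every $A$ (Theorem~\ref{thm:main}). To our knowledge this is the first relative error guarantee for the algorithm that makes no assumption on the matrix. It implies a projection bound, and a construction bound if the left factor is kept. It also holds when truncation is delayed, so it covers every block size.

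\paragraph{Incoherent matrices.}
If no row carries more than $\nu$ times its share of the leverage or of the residual, then $\ell=O(\nu k\log^4n/\eps)$ rows suffice (Theorem~\ref{thm:incoherent}). On shuffled data with small $\nu$, the shrinking step therefore improves the $k/\eps$ guarantee by at most logarithmic factors.

\paragraph{No Frequent Directions bound without shrinking.}
For general matrices the shrinking step is worth a factor of about $1/\eps$, even in random order. We give matrices on which the relative excess error is $\Omega(\sqrt{k/\ell}/\log^3\ell)$ (Theorem~\ref{thm:lb1}). We also show that already for $k=2$, any constant factor approximation needs $\ell=\Omega(\sqrt{\log n})$ (Theorem~\ref{thm:lb2}). The exact power of $\log n$ remains open.

\paragraph{Techniques.}
The upper bounds track the discarded mass with a resolvent potential, a device familiar from spectral sparsification~\cite{BSS12}. The sampling step uses an offset Rademacher average~\cite{LRS15} and the leave-one-out argument for leverage scores~\cite{CLMMPS15}. Reducing rank $k$ to rank one with a Gaussian vector is also used for $\ell_p$ subspace approximation~\cite{WY25}.

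\subsection{Matrix Notation}

We write $a_t\in\R^d$ for the $t$th row to arrive, viewed as a column, and $M_t=\sum_{s\le t}a_sa_s^\top$. Eigenvalues are ordered $\lambda_1\ge\lambda_2\ge\cdots$, and $\preceq$ is the positive semidefinite (PSD) order. Let $P_*$ project onto the top $k$ right singular vectors of $A$. Put $q_t=(I-P_*)a_t$ and $\mu=T/n$, so that $\E\|q_t\|^2=\mu$.

Call $B$ \emph{admissible} if $0\preceq B\preceq I$ and $\tr B\le k$. For symmetric $X$ define
\[
\K(X)=\max\{\tr(BX): B\text{ admissible}\}.
\]
The function $\K$ is monotone and sublinear, and $\K(X)\le\sqrt k\,\|X\|_F$. For PSD $X$ it is the sum of the top $k$ eigenvalues. All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Review of the Algorithm and Related Tools}

We first describe the algorithm and reduce its error to a single quantity. Then we list the known inequalities that we use.

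\subsection{The Incremental SVD}

\paragraph{Algorithm.}
Algorithm~\ref{alg:isvd} gives the procedure. The upper bounds allow more freedom. At step $t$ the algorithm may delete \emph{any subset} of the rows after the $\ell$th, chosen by any rule that depends only on $a_1,\dots,a_t$. Deleting them once every $b$ steps gives the block version. The lower bounds concern Algorithm~\ref{alg:isvd} as written.

\begin{algorithm}
\caption{\label{alg:isvd}Incremental SVD}
\begin{algorithmic}
\STATE Start with an empty matrix $Q^0$.
\FOR{$t=1,\dots,n$}
\STATE Append $a_t^\top$ to $Q^{t-1}$ and compute the SVD $ZSY^\top$ of the result.
\STATE Let $Q^t$ be $SY^\top$ with all rows after the $\ell$th deleted.
\ENDFOR
\STATE \textbf{return} the first $k$ rows $Q_k$ of $Q^n$.
\end{algorithmic}
\end{algorithm}

Let $C_t=(Q^t)^\top Q^t$. One step is
\[
C_t^+=C_{t-1}+a_ta_t^\top,\qquad C_t=C_t^+-D_t,
\]
where $D_t$ is a sum of terms $\lambda_jz_jz_j^\top$ with $j>\ell$ from an eigendecomposition of $C_t^+$. The total discarded matrix is
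\[
E_t=M_t-C_t=\sum_{s\le t}D_s\succeq0 .
\]

\paragraph{Analysis.}
Each step multiplies on the left by an orthogonal matrix and deletes rows. Hence $Q_k=\hat U^\top A$ for a matrix $\hat U$ with orthonormal columns, which the algorithm can maintain. Let $\hat A=\hat UQ_k$.

\begin{lemma}\label{lem:reduce}
For every order and every $t$,
\begin{equation}\label{eq:resid}
\tr M_t-\K(C_t)\le\sum_{s\le t}\|q_s\|^2+\K(E_t).
\end{equation}
Moreover $\|A-\pi_{Q_k}(A)\|_F^2\le\|A-\hat A\|_F^2=\|A\|_F^2-\|Q_k\|_F^2\le T+\K(E_n)$.
\end{lemma}
\begin{proof}
We have $\K(C_t)\ge\tr(P_*C_t)\ge\tr(P_*M_t)-\K(E_t)$, which is \eqref{eq:resid}. The rows of $\hat A$ lie in the row space of $Q_k$, which gives the first inequality. The equality is the Pythagorean theorem for $\hat A=\hat U\hat U^\top A$. The last inequality is \eqref{eq:resid} with $t=n$, since $\|Q_k\|_F^2=\K(C_n)$.
\end{proof}

So it suffices to bound $\K(E_n)$. The following informal picture guides the proof. Let $P$ project onto the kernel of $C_t$. A small new row $a$ causes a loss of about $Paa^\top P$. In random order its mean should be close to $PM_tP/t$, and this equals $PE_tP/t$. So the loss per row should not exceed the average loss so far, and $\K(E_t)/t$ should not grow. The difficulties are that rows need not be small, that $P$ depends on the past, and that a constant factor lost in this comparison would compound to a power of $n$.

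\subsection{Known Inequalities}

\begin{fact}[Contraction~\cite{LT91,MZ03}]\label{fact:contract}
Let $\sigma_i$ be independent random signs, let $f$ be $\Lambda$-Lipschitz, and let $h$ be any function. Then
\[
\E\sup_x\Big[h(x)+\sum_i\sigma_if(a_i^\top x)\Big]\le\E\sup_x\Big[h(x)+\Lambda\sum_i\sigma_i\,a_i^\top x\Big].
\]
\end{fact}

\begin{fact}[Chernoff bounds without replacement~\cite{Hoe63,Tro11a}]\label{fact:chernoff}
Let $X$ be the sum of a uniform sample, drawn without replacement from a finite family.
\begin{enumerate}
\item[(a)] If the family consists of numbers in $[0,1]$ and $\E X\le m\le x$, then $\Pr[X\ge x]\le(em/x)^x$.
\item[(b)] Suppose the family consists of PSD $r\times r$ matrices of norm at most $b$ with mean $I$, and the sample has size $m$. Then for $0<\gamma<1$ and $x\ge m$,
\[
\Pr[\lambda_{\min}(X)\le(1-\gamma)m]\le re^{-\gamma^2m/(2b)},\qquad
\Pr[\lambda_{\max}(X)\ge x]\le r(em/x)^{x/b}.
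\]
\end{enumerate}
\end{fact}

\begin{fact}[Matrix supermartingale~\cite{Tro11b,Tro12}]\label{fact:super}
Let $X_s$ be a finite adapted sequence of $r\times r$ matrices with $0\preceq X_s\preceq I$. Let $\bar X_s$ be the mean of $X_s$ given the past. For $\gamma>0$,
\[
\E\tr\exp\Big(\gamma\sum_sX_s-(e^\gamma-1)\sum_s\bar X_s\Big)\le r .
\]
\end{fact}

\begin{fact}[Discrete Gronwall inequality]\label{fact:gronwall}
Suppose $b_t,c_t\ge0$ and $u_t\le b_t+\sum_{s=\ell}^{t-1}c_su_s$ for $\ell\le t\le n$. Then
\[
u_n\le b_n+\sum_{s=\ell}^{n-1}c_sb_s\exp\Big(\sum_{r=s+1}^{n-1}c_r\Big).
\]
\end{fact}

\section{New Relative Error Bounds for the Incremental SVD}\label{sec:upper}

In this section the order is uniformly random. Put $L=\ln n$ and assume $\ell\ge ckL^3$ for a large constant $c$. If $n\le\ell$ or $T=0$, then nothing is ever discarded. So we assume $n>\ell$ and $T>0$. Then $n$ is large, and we may use $L\ge4$ and $\ell\ge\max(2k,4L)$. Define
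\[
\gamma=\frac1L,\qquad \beta=\frac{16\mu}{\gamma\ell},\qquad \theta_t=\beta t,\qquad u_t=\E\,\K(E_t).
\]
Our goal is to bound $u_n$.

\subsection{A Potential for the Discarded Mass}

We first show that each discarded eigenvalue is almost always much smaller than $\theta_t$. Let $F_t$ be the sum of those $D_s$, $s\le t$, for which $\|D_s\|_2>\gamma\theta_s$.

\begin{lemma}\label{lem:threshold}
$\E\tr F_t\le\theta_t$.
\end{lemma}
\begin{proof}
Fix $s$. Let $\tau=\gamma\theta_s=16s\mu/\ell$ and $X=\sum_{i\le s}\min(1,\|q_i\|^2/\tau)$, so that $\E X\le\ell/16$. Suppose $b$ of these rows have $\|q_i\|^2>\tau$. Consider the subspace orthogonal to those $b$ vectors $q_i$ and to the range of $P_*$. It has codimension at most $k+b$, and the compression of $M_s$ to it has trace at most $\tau(X-b)$. By interlacing, $M_s$ has at most $k+b+(X-b)=k+X$ eigenvalues above $\tau$.

Since $C_s^+\preceq M_s$, we have $\|D_s\|_2\le\lambda_{\ell+1}(M_s)$. So $\|D_s\|_2>\tau$ forces $X>\ell-k\ge\ell/2$. By Fact~\ref{fact:chernoff}(a), this has probability at most $(e/8)^{\ell/2}\le e^{-\ell/2}\le n^{-2}$. We always have $\tr D_s\le\sum_{j>\ell}\lambda_j(M_n)\le T$. Therefore $\E\tr F_t\le tT/n^2=t\mu/n\le\theta_t$.
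\end{proof}

Next we replace the projection onto the kernel by a smooth version. Define
\[
G_t=(C_{t-1}+\theta_tI)^{-1},\qquad R_t=\theta_tG_t,\qquad
y_t=\frac{R_ta_t}{\sqrt{1+a_t^\top G_ta_t}},\qquad S_t=\sum_{s=\ell+1}^ty_sy_s^\top .
\]
Here $0\preceq R_t\preceq I$. Since $R_t^2\preceq\theta_tG_t$, we have $\|y_t\|^2\le\theta_t$, however large $a_t$ is.

\begin{lemma}\label{lem:potential}
For every order and every $t\ge\ell$,
\begin{align}
E_t&\preceq(1+\gamma)(\theta_tI+S_t)+F_t,\label{eq:ES}\\
\tr S_t&\le\sum_{s\le t}\|q_s\|^2+\K(E_t)+k\theta_t.\label{eq:trS}
\end{align}
\end{lemma}
\begin{proof}
For PSD $X$ let
\[
g_t(X)=\theta_tX(X+\theta_tI)^{-1}=\theta_tI-\theta_t^2(X+\theta_tI)^{-1}.
\]
We follow this matrix through one step.
\begin{itemize}
\item The derivative of $\theta x/(\theta+x)$ in $\theta$ lies in $[0,1]$. So $Z_s=g_s(C_{s-1})-g_{s-1}(C_{s-1})$ satisfies $0\preceq Z_s\preceq\beta I$.
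\item By the Sherman--Morrison formula, $g_s(C_s^+)=g_s(C_{s-1})+y_sy_s^\top$.
\item The matrices $C_s$ and $D_s$ split the eigendecomposition of $C_s^+$. So $g_s(C_s^+)=g_s(C_s)+g_s(D_s)$.
\end{itemize}
Summing over $\ell<s\le t$ gives
\begin{equation}\label{eq:telescope}
g_t(C_t)+\sum_{s=\ell+1}^tg_s(D_s)=g_\ell(C_\ell)+\sum_{s=\ell+1}^tZ_s+S_t .
\end{equation}
The right side is at most $\theta_tI+S_t$. We have $D_s=0$ for $s\le\ell$, and $D_s\preceq(1+\gamma)g_s(D_s)$ whenever $\|D_s\|_2\le\gamma\theta_s$. This proves \eqref{eq:ES}.

Since $g_s(D_s)\preceq D_s$, identity \eqref{eq:telescope} also gives $S_t\preceq g_t(C_t)+E_t$. Bounding the top $k$ eigenvalues of $g_t(C_t)$ by $\theta_t$ yields $\tr g_t(C_t)\le k\theta_t+\tr C_t-\K(C_t)$. Hence $\tr S_t\le\tr M_t-\K(C_t)+k\theta_t$, and \eqref{eq:trS} follows from \eqref{eq:resid}.
\end{proof}

Together the two lemmas give
\begin{equation}\label{eq:uS}
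u_t\le(1+\gamma)\,\E\,\K(S_t)+O(k\beta t).
\end{equation}
The next lemma is the smooth form of the identity $PM_tP=PE_tP$. It is essential that the coefficient of $\K(E_t)$ is exactly $1$.

\begin{lemma}\label{lem:neutral}
Let $B$ be admissible and $\tilde B=R_{t+1}BR_{t+1}$. Then $\tilde B$ is admissible, $\tilde B\preceq R_{t+1}$, and
\[
\tr(\tilde BM_t)\le\K(E_t)+k\theta_{t+1}/4 .
\]
\end{lemma}
\begin{proof}
Write $R=R_{t+1}$ and $\theta=\theta_{t+1}$. We have $\tilde B\preceq R^2\preceq R\preceq I$ and $\tr\tilde B=\tr(BR^2)\le k$. So $\tr(\tilde BE_t)\le\K(E_t)$. The eigenvalues of $RC_tR$ have the form $\theta^2x/(x+\theta)^2\le\theta/4$, so $\tr(\tilde BC_t)\le k\theta/4$. Add the two bounds.
\end{proof}

\subsection{Every Matrix}

We must now compare future rows with past rows, in directions that depend on the past. No two-sided concentration is available for an arbitrary matrix. What saves us is that a future row contributes at most $\theta$, while a past row counts in full.

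\begin{lemma}\label{lem:sample}
Let $\theta,\lambda>0$ and $f(z)=\min(z^2,3\theta)$. Let $I_1,I_2,I_3$ be disjoint, uniformly random sets of $m$ rows each. Then
\[
\E\sup_x\Big[\sum_{a\in I_2}f(a^\top x)-\sum_{a\in I_1}f(a^\top x)-\gamma\sum_{a\in I_3}(a^\top x)^2-\gamma\lambda\|x\|^2\Big]
\le\frac{24\theta}{\gamma}\Big(k+\frac{m\mu}{\lambda}\Big).
\]
\end{lemma}
\begin{proof}
Let $H=\sum_{a\in I_3}aa^\top+\lambda I$ and $h_a=a^\top H^{-1}a$. Pair the rows of $I_1$ with those of $I_2$ at random. Swapping the two rows of a pair changes neither $H$ nor the joint distribution. Introduce a random sign for each pair and split the supremum in two. This bounds the left side by
\[
2\,\E\sup_x\Big[\sum_{a\in I_1}\sigma_af(a^\top x)-\frac\gamma2x^\top Hx\Big].
\]
Condition on the sets. A row with $h_a>1$ contributes at most $3\theta$. To the other rows apply Fact~\ref{fact:contract}, with Lipschitz constant $2\sqrt{3\theta}$. With $w=\sum_{h_a\le1}\sigma_aa$, their contribution is at most
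\[
\E\sup_x\Big[2\sqrt{3\theta}\,w^\top x-\frac\gamma2x^\top Hx\Big]
=\frac{6\theta}\gamma\,\E\,w^\top H^{-1}w=\frac{6\theta}\gamma\sum_{h_a\le1}h_a .
\]
So the left side of the lemma is at most $(12\theta/\gamma)\,\E\sum_{a\in I_1}\min(1,h_a)$.

Now $\min(1,h_a)\le2h_a/(1+h_a)=2a^\top(H+aa^\top)^{-1}a$. The $m+1$ rows in $I_3\cup\{a\}$ are exchangeable. If $N$ is the sum of their outer products, then
\[
\E\,a^\top(H+aa^\top)^{-1}a=\frac{\E\tr\big(N(N+\lambda I)^{-1}\big)}{m+1}\le\frac{k+(m+1)\mu/\lambda}{m+1}.
\]
The last step bounds the top $k$ terms of the trace by $1$ each, and the rest by $\lambda^{-1}\sum_{j>k}\lambda_j(N)\le\lambda^{-1}\tr((I-P_*)N)$. Summing over the $m$ rows of $I_1$ finishes the proof.
\end{proof}

For $\ell\le t<n$ define
\[
Y_t=\E\big[y_{t+1}y_{t+1}^\top\mid a_1,\dots,a_t\big],\qquad m_t=\min(\lfloor t/2\rfloor,\,n-t).
\]
Also put $\zeta=\sqrt{k\beta\mu}+k\beta/\gamma$.

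\begin{lemma}\label{lem:drift}
$\E\,\K(Y_t)\le(1+\gamma)\,u_t/t+O(\zeta\,t/m_t)$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_{t+1}$, $G=G_{t+1}$ and $m=m_t$. Let $f$ be as in Lemma~\ref{lem:sample}, and set $\lambda=\gamma^{-1}\sqrt{\theta m\mu/k}$. Define
\[
\Psi=\sup_x\Big[\frac1{n-t}\sum_{s>t}f(a_s^\top x)-\frac{1+\gamma}t\,x^\top M_tx-\frac{\gamma\lambda}m\|x\|^2\Big].
\]
Draw disjoint random $m$-subsets $I_1,I_3$ from the first $t$ rows, and a random $m$-subset $I_2$ from the others. Since $f(z)\le z^2$, the bracket in $\Psi$ is at most $1/m$ times the mean, over this draw, of the bracket in Lemma~\ref{lem:sample}. Together with the random order, the draw makes $I_1,I_2,I_3$ uniform. Moving the supremum inside the mean gives
\begin{equation}\label{eq:psi}
\E\,\Psi\le\frac{24k\theta}{\gamma m}+24\sqrt{k\theta\mu/m}.
\end{equation}

Fix the first $t$ rows and an admissible $B$, and let $\tilde B$ be as in Lemma~\ref{lem:neutral}. Let $x$ be a centered Gaussian vector with covariance $\tilde B$. For a row $a$ put $v=a^\top\tilde Ba$, so that $a^\top x$ has the law of $\sqrt v\,\xi$ for a standard Gaussian $\xi$. Since $\tilde B\preceq\theta G$,
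\[
\frac{a^\top\tilde Ba}{1+a^\top Ga}\le\frac v{1+v/\theta}\le\E_\xi\frac{v\xi^2}{1+v\xi^2/(3\theta)}\le\E_xf(a^\top x).
\]
The middle step is Cauchy--Schwarz, using $\E\xi^2=1$ and $\E\xi^4=3$. The next row is uniform among those not yet seen. Hence
\begin{align*}
\tr(BY_t)&\le\E_x\,\frac1{n-t}\sum_{s>t}f(a_s^\top x)\\
&\le\frac{1+\gamma}t\tr(\tilde BM_t)+\frac{\gamma\lambda}m\tr\tilde B+\Psi&&\text{by the definition of $\Psi$}\\
&\le\frac{1+\gamma}t\Big(\K(E_t)+\frac{k\theta}4\Big)+\sqrt{k\theta\mu/m}+\Psi&&\text{by Lemma~\ref{lem:neutral}.}
\end{align*}
The last line does not depend on $B$, so it bounds $\K(Y_t)$. Take expectations, and use \eqref{eq:psi}, $\theta\le2\beta t$ and $t/m\ge1$.
\end{proof}

It remains to control the fluctuation of $S_t$ around the sum of its conditional means.

\begin{lemma}\label{lem:martingale}
Let $W_t=S_t-\sum_{s=\ell}^{t-1}Y_s$. Then $\E\,\K(W_t)\le\gamma u_t+2\zeta t$.
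\end{lemma}
\begin{proof}
The increments of $W_t$ are martingale differences. Using $\|y_s\|^2\le\theta_t$ and \eqref{eq:trS},
\[
\E\|W_t\|_F^2\le\sum_{s=\ell+1}^t\E\|y_s\|^4\le\theta_t\,\E\tr S_t\le\theta_t(t\mu+u_t+k\theta_t).
\]
Since $\K(W_t)\le\sqrt k\,\|W_t\|_F$, we get $\E\,\K(W_t)\le t\sqrt{k\beta\mu}+\sqrt{k\theta_tu_t}+k\theta_t$. Finally, $\sqrt{k\theta_tu_t}\le\gamma u_t+k\theta_t/(4\gamma)$.
\end{proof}

We can now combine the pieces.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. Let $A$ be any $n\times d$ matrix, let $k\ge1$ and $0<\eps<1$, and let $\ell\ge ck\ln^3n/\eps^2$. If the rows arrive in uniformly random order, then the incremental SVD, with any truncation schedule, satisfies
\[
\E\,\K\big(A^\top A-(Q^n)^\top Q^n\big)\le\eps\|A-A_k\|_F^2,
\]
and therefore
\[
\E\|A-\pi_{Q_k}(A)\|_F^2\le\E\|A-\hat A\|_F^2=\E\big[\|A\|_F^2-\|Q_k\|_F^2\big]\le(1+\eps)\|A-A_k\|_F^2 .
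\]
\end{theorem}
\begin{proof}
We have $s/m_s\le3$ for $s\le n/2$, and $s/m_s\le3+n/(n-s)$ otherwise. So
\[
\sum_{s=\ell}^{t-1}s/m_s=O(b_t),\qquad\text{where } b_t=t+nL\cdot\mathbf 1[t>n/2].
\]
By sublinearity, $\K(S_t)\le\K(W_t)+\sum_s\K(Y_s)$. Substituting Lemmas~\ref{lem:drift} and~\ref{lem:martingale} into \eqref{eq:uS} gives
\[
\big(1-\gamma(1+\gamma)\big)u_t\le(1+\gamma)^2\sum_{s=\ell}^{t-1}\frac{u_s}s+O(\zeta b_t).
\]
For $\gamma\le1/4$ we have $(1+\gamma)^2/(1-\gamma-\gamma^2)\le1+6\gamma$. Apply Fact~\ref{fact:gronwall} with $c_s=(1+6\gamma)/s$. Because $\gamma=1/\ln n$, the exponential factor is at most $(n/s)^{1+6\gamma}\le e^6n/s$. Therefore
\[
u_n=O(\zeta)\Big(b_n+\sum_{s=\ell}^{n-1}\frac{n\,b_s}{s^2}\Big)=O(\zeta nL).
\]
Since $\ell\ge kL^3$, we have $\zeta=4\mu\sqrt{kL/\ell}+16\mu kL^2/\ell\le20\mu\sqrt{kL/\ell}$. Hence $u_n=O(T\sqrt{kL^3/\ell})$, which is at most $\eps T$ when $c$ is large. The second statement follows from Lemma~\ref{lem:reduce}.
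\end{proof}

The excess error is nonnegative. So by Markov's inequality, replacing $\eps$ with $\eps\delta$ gives the bounds with probability $1-\delta$. Conditioning on the multiset of rows shows that the theorem also applies to independent samples from any distribution.

\subsection{Incoherent Matrices}

The \emph{coherence} of $A$ is the least $\nu\ge1$ for which every row satisfies two conditions. Its residual obeys $\|q\|^2\le\nu\mu$. Its rank-$k$ leverage score, the squared norm of its row in the matrix of top $k$ left singular vectors, is at most $\nu k/n$. With $\Sigma=A^\top A/n$, every row then satisfies
\begin{equation}\label{eq:lev}
a^\top(\Sigma+\lambda I)^{-1}a\le\nu k+\nu\mu/\lambda\qquad\text{for all }\lambda>0.
\end{equation}
Matrix concentration can now replace the two steps that cost a square root above. We work in the row space of $A$, which has dimension at most $n$ and contains every $y_t$. Assume $\ell\ge18\nu kL^3$, and put $\zeta'=\nu k\mu L^3/\ell$.

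\begin{lemma}\label{lem:drift2}
$\E\,\K(Y_t)\le\rho_t\big(u_t/t+O(\zeta')\big)$, where $\rho_t=\frac{1+\gamma}{1-\gamma}$ for $t\le n/2$ and $\rho_t=O\big(1+\frac n{(n-t)L^2}\big)$ for $t>n/2$.
\end{lemma}
\begin{proof}
Let $\lambda=18\nu\mu L^3/t$ and $\Sigma_\lambda=\Sigma+\lambda I$. The matrices $\Sigma_\lambda^{-1/2}(aa^\top+\lambda I)\Sigma_\lambda^{-1/2}$, one for each row, have mean $I$. By \eqref{eq:lev} their norms are at most $1+\nu k+\nu\mu/\lambda\le b$, where $b=t/(6L^3)$.

Let $\Sigma'$ be the average of $aa^\top$ over the $n-t$ unseen rows. Apply Fact~\ref{fact:chernoff}(b) to the seen rows, and to the unseen rows with $x=e^2(n-t)+3bL$. With probability at least $1-2n^{-2}$,
\[
(1-\gamma)\Sigma_\lambda\preceq M_t/t+\lambda I
\qquad\text{and}\qquad
\Sigma'\preceq\Big(e^2+\frac n{(n-t)L^2}\Big)\Sigma_\lambda .
\]
The first inequality says that $\Sigma-M_t/t\preceq\gamma\Sigma_\lambda$. For $t\le n/2$ it therefore gives
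\[
\Sigma'=\Sigma+\frac t{n-t}\big(\Sigma-M_t/t\big)\preceq(1+\gamma)\Sigma_\lambda .
\]
In both ranges of $t$ we obtain $\Sigma'\preceq\rho_t(M_t/t+\lambda I)$. Since $Y_t\preceq R_{t+1}\Sigma'R_{t+1}$, Lemma~\ref{lem:neutral} yields
\[
\K(Y_t)\le\rho_t\big(\K(E_t)/t+k\beta+k\lambda\big).
\]
On the exceptional event we use $\K(Y_t)\le\theta_{t+1}$, which adds at most $\beta$ to the expectation. Both $k\beta$ and $k\lambda$ are $O(\zeta')$.
\end{proof}

\begin{theorem}\label{thm:incoherent}
If $A$ has coherence $\nu$, then the conclusions of Theorem~\ref{thm:main} hold for all $\ell\ge c\,\nu k\ln^4n/\eps$.
\end{theorem}
\begin{proof}
Let $\Delta=S_t-(1+\gamma)\sum_{s=\ell}^{t-1}Y_s$. Apply Fact~\ref{fact:super} to the matrices $y_sy_s^\top/\theta_t$. Since $e^\gamma-1\le\gamma(1+\gamma)$, it gives $\E\tr\exp(\gamma\Delta/\theta_t)\le n$. By Jensen's inequality,
\[
\E\,\K(\Delta)\le k\,\E\max\big(0,\lambda_1(\Delta)\big)\le\frac{k\theta_t}\gamma\ln(n+1)=O(\zeta't).
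\]
Also $\sum_{s<t}\rho_s=O(t)$. So \eqref{eq:uS} and Lemma~\ref{lem:drift2} give
\[
u_t\le O(\zeta't)+\sum_{s=\ell}^{t-1}c_su_s,\qquad c_s=(1+\gamma)^2\rho_s/s .
\]
Here $c_s=(1+O(\gamma))/s$ for $s\le n/2$, and $\sum_{s>n/2}c_s=O(1)$. Thus $\exp(\sum_{r>s}c_r)=O(n/s)$ and $\sum_sc_s=O(L)$. Fact~\ref{fact:gronwall} gives $u_n=O(\zeta'nL)=O(T\nu kL^4/\ell)$.
\end{proof}

\section{No Frequent Directions Bound without Shrinking}\label{sec:lower}

One might hope that $\ell=O(k/\eps)$ suffices for every matrix in random order. We refute this in two ways. Both constructions hide an important direction $v$ inside rows that are much longer in other directions. The sketch then sees $v$ only in small pieces, and it discards each piece. The bounds concern the projection error, so by Lemma~\ref{lem:reduce} they apply to $\hat A$ as well. They hold however ties are broken.

\paragraph{Requirements.}
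We give each row an independent uniform arrival time in $[0,1]$, and in this section $t$ denotes such a time. To keep the sketch full we use $\ell$ \emph{background coordinates}. A background coordinate $e_i$ of mass $\omega$ has $N$ identical rows $\sqrt{\omega/N}\,e_i$ and appears in no other row. The remaining rows are \emph{signal rows}. For a suitable $t_0$ with $Nt_0\ge6$ we require:
\begin{itemize}
\item[(P1)] No signal row arrives before time $t_0$.
\item[(P2)] At every time $t\ge t_0$, each background coordinate has received between $Nt/2$ and $2Nt$ rows.
\end{itemize}
By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90}, (P2) fails with probability at most $2\ell\exp(-Nt_0^2/2)$.

The lightest background coordinates are called \emph{fillers}. Their masses lie within a factor $2$ of each other and have pairwise irrational ratios, so two fillers never tie. Under (P1) and (P2), nothing is discarded before $t_0$, and at time $t_0$ the sketch holds at least three rows of every background coordinate. The value $\lambda_\ell(C)$ never decreases, because $C^+\succeq C$ and truncation keeps the top $\ell$ eigenvalues. Hence a filler that has been deleted is deleted again each time it returns.

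\subsection{The Dependence on $\eps$}

\paragraph{Hard construction.}
Let $\ell\ge ck\ln^4\ell$ for a large constant $c$, with $\ell\ge2$. Set
\[
s=\lceil\log_2\ell\rceil+4,\quad m=\big\lfloor\sqrt{\ell/k}\big\rfloor,\quad \alpha^2=\frac2{ms},\quad \omega=40s^2\alpha^2,\quad \kappa=\frac1{256s^2}.
\]
Then $m>320s^2$, so $2\omega<1/(2s)$ and $kms\le\ell/2$.

The signal consists of $k$ \emph{copies} on disjoint coordinates. A copy has one coordinate $v$ and $m$ \emph{groups}, each with $s$ coordinates of its own. A group contributes the $s$ rows
\[
\alpha v+u_i,\qquad u_i=e_i-\tfrac1s\mathbf 1\in\R^s,\qquad i=1,\dots,s.
\]
Since $\sum_iu_i=0$, the covariance of a copy has eigenvalue $2$ on $v$ and eigenvalue $1$ on the span of its $u_i$. Any $p<s$ of the $u_i$ in a group have Gram matrix $I-\mathbf 1\mathbf 1^\top/s\succeq I/s$. Their sum has squared norm $p(1-p/s)$, and it is an eigenvector, with eigenvalue $1-p/s$, of the sum of their outer products.

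The background has $\ell-k$ fillers with masses in $[\omega,2\omega]$, and $k$ \emph{decoys} of mass $2-\kappa/2$. Take $N=\ell^3$ and $t_0=1/(8\ell)$. The top $k$ directions of $A$ are the $k$ vectors $v$, and
\[
T\le kms+2k+2\ell\omega=O(s\sqrt{k\ell}).
\]
With probability at least $3/4$, (P1) and (P2) hold and no group is complete by time $1/2$. Indeed, (P1) fails with probability at most $1/16$, and some group completes early with probability at most $km2^{-s}\le1/16$. We assume this event from now on.

\begin{lemma}\label{lem:env}
No eigenvalue above $2\omega$ is ever discarded, and no decoy loses any mass. No signal is discarded before time $1/2$. After time $1/2$, any positive eigenvalue of $C^+$ below $\omega/4$ is discarded at once.
\end{lemma}
\begin{proof}
The signal and the decoys span at most $\ell$ dimensions. So an eigenvalue discarded at time $t$ is at most the largest filler mass seen so far, which is at most $\min(2\omega,4\omega t)$. A decoy has mass at least $3t/4>4\omega t$.

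Before time $1/2$, the Gram matrix of the signal rows seen is at least $I/s$, and $1/s>2\omega$. So only fillers are discarded in this period. At time $1/2$ the sketch has rank $\ell$, and every surviving filler has mass at least $\omega/4$. Hence $\lambda_\ell(C)\ge\omega/4$ from then on.
\end{proof}

\begin{lemma}\label{lem:copy}
For each copy there is a sum $E'$ of discarded terms, supported on that copy, with $\tr E'\le1/(2s)$ and $v^\top E'v\ge4\kappa$.
\end{lemma}
\begin{proof}
Let $M$, $C$ and $E=M-C$ denote the current matrices restricted to the copy. Let $U$ be the span of the vectors $u_i$ seen so far, and let $H=U\oplus\R v$. Subscripts $v$, $U$ and $g$ denote components along $v$, along $U$, and along the part of $U$ in group $g$. The matrix $M_{UU}$ is block diagonal over the groups, and $M_{UU}\succeq I/s$. The facts about the $u_i$ above give $\|M_{gg}^{-1}M_{gv}\|\le\alpha s$.

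We follow the copy up to and including the first step after which $\tr E>1/(4s)$. We claim that throughout this period:
\begin{enumerate}
\item[(i)] the copy is a diagonal block of the sketch, $\tr E\le1/(2s)$, and $\rank C=\dim U$;
\item[(ii)] the unit vector $x$ spanning the kernel of $C$ in $H$ has $\|x_g\|\le2\alpha s$ for all $g$, and $x_v^2\ge1/(16s)$;
\item[(iii)] $E=\sum_i\delta_iz_iz_i^\top$, where each $z_i$ is the kernel vector right after it was discarded.
\end{enumerate}

First we derive (ii) from (i), (iii) and the earlier instances of (ii). The equation $Cx=0$ reads $Mx=Ex$, so
\[
x_U=-M_{UU}^{-1}M_{Uv}\,x_v+M_{UU}^{-1}(Ex)_U .
\]
In group $g$ this gives $\|x_g\|\le\alpha s+\frac12\max_i\|z_{i,g}\|$. Each $z_i$ is either an earlier kernel vector or $x$ itself, so $\|x_g\|\le2\alpha s$. Over all groups together it gives
\[
\|x_U\|\le\sqrt m\,\alpha s|x_v|+\tfrac12=\sqrt{2s}\,|x_v|+\tfrac12 .
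\]
Since $|x_v|+\|x_U\|\ge1$ and $s\ge3$, we get $x_v^2\ge1/(16s)$.

Next we check that (i) and (iii) persist. We have $C_{UU}\succeq I/(2s)$. By interlacing, $C$ has $\dim U$ eigenvalues of size at least $1/(2s)>2\omega$, and by Lemma~\ref{lem:env} these are never discarded. So a row from outside the copy leaves the copy unchanged. A row of the copy that does not complete a group raises both $\rank C$ and $\dim U$ by one, and nothing is discarded from the copy.

A row $a=\alpha v+u_i$ that completes a group arrives after time $1/2$ and leaves $H$ unchanged. The smallest eigenvalue of $C+aa^\top$ on $H$ is
\[
\delta\le(a^\top x)^2\le(\alpha+2\alpha s)^2<\omega/4<1/(4s).
\]
By Lemma~\ref{lem:env} it is discarded if it is positive. Its eigenvector becomes the new kernel vector, and $\tr E$ grows by less than $1/(4s)$. This proves the claim.

The period must end. Otherwise the final kernel vector would satisfy $x^\top Mx=x^\top Ex\le1/(4s)$, whereas the final $M$ is at least $I$ on $H$. Let $E'$ be the value of $E$ when the period ends. By (ii) and (iii), $v^\top E'v\ge\tr E'/(16s)\ge1/(64s^2)=4\kappa$.
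\end{proof}

\begin{theorem}\label{thm:lb1}
For all $k\ge1$ and $\ell\ge2$ with $\ell\ge ck\ln^4\ell$, there is a matrix with at most $\ell^4+\ell$ rows on which, with probability at least $3/4$ over the order, Algorithm~\ref{alg:isvd} has
\[
\|A-\pi_{Q_k}(A)\|_F^2\ge\Big(1+\Omega\Big(\frac{\sqrt{k/\ell}}{\ln^3\ell}\Big)\Big)\|A-A_k\|_F^2 .
\]
\end{theorem}
\begin{proof}
Fix a copy, with final covariance $M$ and with $E'$ from Lemma~\ref{lem:copy}. Let $y=y_vv+y'$ be a unit vector in the copy, where $y'\perp v$. Then
\[
y^\top(M-E')y\le2-\big(\|y'\|^2+y^\top E'y\big).
\]
Since $E'\preceq I$, the triangle inequality gives $|y_v|\sqrt{v^\top E'v}\le\sqrt{y^\top E'y}+\|y'\|$. So $\|y'\|^2+y^\top E'y\ge2\kappa y_v^2$. This is at least $\kappa$ if $y_v^2\ge1/2$. Otherwise $\|y'\|^2>1/2\ge\kappa$. Thus $M-E'\preceq(2-\kappa)I$ on the copy.

The final sketch covariance is at most $A^\top A$ minus the sum of the $k$ matrices $E'$. So its eigenvalues orthogonal to the decoys are at most $2-\kappa$. The decoys are intact, with mass $2-\kappa/2$, and therefore $Q_k$ spans them. The excess error is $k\kappa/2=k/(512s^2)$, while $T=O(s\sqrt{k\ell})$.
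\end{proof}

Here $\log n=O(\log\ell)$, so Theorem~\ref{thm:main} is tight up to a power of $\log n$.

\subsection{The Dependence on $n$}

\paragraph{Hard construction.}
Let $k=2$ and $\ell\ge2$. Let $J\ge\max(400^2,\log_2\ell)$ be an integer, and put $\eta=1/(200\sqrt J)$. The signal lies in a plane whose first coordinate is $v$. For $j=1,\dots,J$, group $j$ has $N_j=2^{J-j}$ copies of each of the two rows
\[
(x_j,\Lambda^j)\quad\text{and}\quad(-x_j,\Lambda^j),\qquad\text{where } x_j^2=\eta/N_j .
\]
We will take $\Lambda$ large with everything else fixed. All $\ell$ background coordinates are fillers with masses in $[1,2]$. Take $t_0=2^{-J-6}$ and $N=2^{2J+16}\ell$, so that $n=2^{O(J)}$.

The signal covariance is diagonal, and $v$ has mass $2J\eta=\sqrt J/100\ge4$. So the plane is the top two-dimensional subspace, and $T\le2\ell$. We add one requirement.
\begin{itemize}
\item[(P3)] For all $r\le J$ and $p\ge2$, the $p$th row to arrive from groups $r,\dots,J$ comes after time $4p\eta/N_r$.
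\end{itemize}
These groups have fewer than $4N_r$ rows. So for given $r$ and $p$, the condition fails with probability at most $(16p\eta)^p/p!\le(16e\eta)^p$. Summing over $p\ge2$ and over $r$ gives at most $2J(16e\eta)^2<1/10$. Requirement (P1) fails with probability at most $1/32$. Hence (P1), (P2) and (P3) hold together with probability at least $3/4$.

\begin{theorem}\label{thm:lb2}
For this matrix and sufficiently large $\Lambda$, with probability at least $3/4$ Algorithm~\ref{alg:isvd} has
\[
\|A-\pi_{Q_2}(A)\|_F^2\ge\Big(1+\frac{\sqrt J}{400\,\ell}\Big)\|A-A_2\|_F^2=\Big(1+\Omega\Big(\frac{\sqrt{\log n}}\ell\Big)\Big)\|A-A_2\|_F^2 .
\]
\end{theorem}
\begin{proof}
Assume (P1), (P2) and (P3). The first signal row evicts one filler. We show by induction that the sketch never holds more than one row $(\xi,\rho)$ in the plane. In this proof, $O(1)$ and $o(1)$ refer to $\Lambda\to\infty$ with $J$ fixed, uniformly over the finitely many orders.

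Suppose a signal row $(x,y)$ arrives at time $t$. Taking the unit combination of $(\xi,\rho)$ and $(x,y)$ that cancels the second coordinate shows that the smaller eigenvalue in the plane is
\begin{equation}\label{eq:plane}
\delta\le\frac{(x\rho-y\xi)^2}{\rho^2+y^2}\le x^2+\xi^2 .
\end{equation}
Now $\xi^2$ is at most the total mass of $v$. So all earlier discards in the plane sum to $O(1)$, and $\rho^2$ and $\xi\rho$ agree with the corresponding entries of the covariance seen so far up to $O(1)$. Let $j$ be the highest group seen before this row, and let $n_j$ be the number of its rows seen. Then
\[
\rho^2=(n_j+o(1))\Lambda^{2j},\qquad \xi^2\le n_jx_j^2+o(1).
\]
Let the new row come from group $i$. By \eqref{eq:plane},
\[
\delta\le o(1)+
\begin{cases}
x_i^2&\text{if }i<j,\\
(n_j+1)x_j^2&\text{if }i=j,\\
n_jx_j^2&\text{if }i>j.
\end{cases}
\]
Put $r=\min(i,j)$, and let $p\ge2$ count the rows seen from groups $r,\dots,J$, including the new one. In every case $\delta\le px_r^2+o(1)$, and by (P3) this is at most $t/4+o(1)$. Every surviving filler has mass at least $t/2$, and $t\ge t_0$. So for large $\Lambda$ the eigenvalue $\delta$ is the one discarded, which completes the induction.

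At the end, $Q_2$ spans one direction in the plane and one filler. It captures mass at most $\lambda_1(A^\top A)+2$, while the optimum is $\lambda_1(A^\top A)+\sqrt J/100$. The excess is at least $\sqrt J/200$, and $T\le2\ell$.
\end{proof}

\appendix
\section{Table of Previous Bounds}\label{app:table}

The last column gives the ratio of the squared Frobenius error to $\|A-A_k\|_F^2$. Our upper bounds hold in expectation, and our lower bounds hold with probability $3/4$. Each of our bounds assumes the conditions on $\ell$ stated in Section~\ref{sec:upper} or Section~\ref{sec:lower}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Paper} & \textbf{Algorithm} & \textbf{Input} & \textbf{Ratio}\\
\hline
\cite{GP14} & Frequent Directions & any matrix, any order & $1+k/(\ell-k)$\\
\cite{DGP16} & partial shrinking & any matrix, any order & $1+k/(\alpha\ell-k)$\\
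\cite{GP14} & incremental SVD & worst order & unbounded\\
\cite{EHG19} & block incremental SVD & Gaussian rows & a power of $n/b$\\
\hline\hline
Theorem~\ref{thm:main} & incremental SVD & any matrix, random order & $1+O\big(\sqrt{k\log^3n/\ell}\big)$\\
Theorem~\ref{thm:incoherent} & incremental SVD & coherence $\nu$, random order & $1+O(\nu k\log^4n/\ell)$\\
Theorem~\ref{thm:lb1} & incremental SVD & worst matrix, random order & $1+\Omega\big(\sqrt{k/\ell}/\log^3\ell\big)$\\
Theorem~\ref{thm:lb2} & incremental SVD, $k=2$ & worst matrix, random order & $1+\Omega\big(\sqrt{\log n}/\ell\big)$\\
\hline
\end{tabular}
\end{center}

\end{document}
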